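\documentclass[a4paper,leqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}
\newtheorem{thmI}{Theorem}
\renewcommand{\thethmI}{\Alph{thmI}}
\newtheorem{corI}[thmI]{Corollary}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[lem]{Remark}
\numberwithin{equation}{section}
\def\bP{\mathbb P}\def\bZ{\mathbb Z}
\def\cA{\mathcal A}\def\cB{\mathcal B}\def\cF{\mathcal F}\def\cM{\mathcal M}
\def\cO{\mathcal O}\def\cP{\mathcal P}\def\cR{\mathcal R}\def\cT{\mathcal T}
\def\cW{\mathcal W}\def\cZ{\mathcal Z}
\def\tcR{\widetilde{\mathcal R}}\def\tcP{\widetilde{\mathcal P}}
\def\tn{\theta_{null}}
\newcommand{\tc}[2]{\vartheta\genfrac[]{0pt}{1}{#1}{#2}}
\DeclareMathOperator{\Pic}{Pic}\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Cliff}{Cliff}

\title[Prym semicanonical pencils and residual lines]{A direct approach to Prym
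semicanonical pencils and to residual lines on cubic threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give simpler proofs of the theorems of Lahoz, Naranjo and Rojas on the Prym map
along the divisors $\cT^e_g$ and $\cT^o_g$, using no divisor class on a moduli space of
curves. Their enumerative theorem on cubic threefolds is obtained without Prym theory,
from two lemmas of linear algebra and one Chern class.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{semicanonical pencil} on a smooth complex curve $C$ of genus $g\ge3$ is an even
theta-characteristic $L$ with $h^0(L)>0$. The curves carrying one form a divisor
$\cT_g\subset\cM_g$. Let $\cR_g$ be the moduli space of pairs $(C,\eta)$ with
$\eta\in JC$ of order two. Over $\cT_g$ lie two divisors $\cT^e_g,\cT^o_g\subset\cR_g$,
defined by the existence of such an $L$ with $L\otimes\eta$ even, respectively odd.

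Lahoz, Naranjo and Rojas \cite{LNR} described the Prym map $\cP_g:\cR_g\to\cA_{g-1}$,
and its proper extension $\tcP_g:\tcR_g\to\cA_{g-1}$, on these divisors. The purpose of
this paper is to reprove their three theorems by more direct means. The first one
involves the divisor $\tn\subset\cA_{g-1}$ where some even theta constant vanishes.

\begin{thmI}\label{A}
In the even case the following hold:
\begin{enumerate}[\rm(1)]
\item $\cP_g^{-1}(\tn)=\cT^e_g$ for all $g\ge3$.
\item If $X$ is a general hyperelliptic curve of genus $3$, then $\cP_4^{-1}(JX)$ is
birational to $JX/\pm1$. The divisor $\cT^e_4$ is irreducible.
\item If $g\ge6$, then $\cP_g|_{\cT^e_g}$ is generically finite onto its image. For
$g=6$ its degree is $27$.
\end{enumerate}
\end{thmI}

The odd case leads to cubic threefolds. For a smooth cubic $V\subset\bP^4$ with Fano
surface of lines $F(V)$, consider the plane sections of the form $V\cdot\pi=l+2r$. The
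lines $l$ sweep out a curve $\Gamma\subset F(V)$, and the lines $r$ sweep out the curve
$\Gamma'$ of lines of the second type. Donagi \cite{Do} attaches to a general
$A\in\cA_4$ a general cubic $V$ together with a point $\delta\in JV$ of order two.

\begin{thmI}\label{B}
In the odd case the following hold:
\begin{enumerate}[\rm(1)]
\item $\cT^o_3$ is rationally connected and dominates $\cA_2$. The general fiber is
$\bP^2$ with six lines and a smooth conic removed.
\item $\cT^o_4$ is irreducible and rationally connected, and its closure in $\tcR_4$
maps onto $\cA_3$. The fiber of $\cP_4|_{\cT^o_4}$ over the Jacobian of a general plane
quartic $X$ is $\bP^2$ with $X$ and its $28$ bitangents removed.
\item $\cT^o_5$ dominates $\cA_4$. The fiber of its closure in $\tcR_5$ over a general
$(V,\delta)$ is a partial desingularization of $\Gamma$.
\item If $g\ge6$, then $\cP_g|_{\cT^o_g}$ is generically finite onto its image.
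\end{enumerate}
\end{thmI}

The dominance in (3) goes back to Izadi \cite{Iz}. Building on (4), it was later shown in
\cite{LNRS} that $\cP_6|_{\cT^o_6}$ has degree one.

\begin{thmI}\label{C}
On the Fano surface of any smooth cubic threefold $V$, the divisor $\Gamma$ has numerical
class $8K_{F(V)}$. If $V$ is general, $\Gamma$ is an integral curve with $1485$ nodes and
no other singularity.
\end{thmI}

\begin{corI}\label{D}
A general cubic threefold contains exactly $1485$ lines which are residual to a double
line in two different planes, and exactly $720$ lines belonging to both $\Gamma$ and
$\Gamma'$.
\end{corI}

As in the proof given in \cite{LNR}, the divisor $\Gamma$ on a special cubic is the
restriction of the universal one. Neither this convention nor the closure in
Theorem~\ref{B}.(2) can be dropped (Remarks \ref{fermat} and \ref{image}).

\smallskip
\textbf{Comparison with earlier work.} The main simplification concerns Theorem~\ref{C}.
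The only earlier proof we know is that of \cite{LNR}. It obtains the class of $\Gamma$
from Donagi's description of the fibers of $\tcP_5$, the classes of $\cT^e_5$ and
$\cT^o_5$, the canonical class of $\overline\cR_5$ and the Picard number of $F(V)$. The
nodes are then studied by parameter counts and a long computation in coordinates. We use
none of this. The class is that of the locus where a conic has rank one. The
transversality of the branches of $\Gamma\cup\Gamma'$ is seen by deforming $V$ in the
direction of a product of three linear forms. Universal incidence varieties are a
standard tool in this subject: see \cite[Chapter~2]{Hu} for $\Gamma'$, and \cite{GK} for
triple lines on cubic fourfolds.

Divisor classes disappear from the other proofs as well. They are replaced by the parity
of a vanishing cycle in genus $5$, by a nodal quintic and a theta constant in genus $6$,
and by the trigonal construction in genus $7$. In particular we need neither the class
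nor the irreducibility of the ramification divisor of $\cP_6$. Theorem~\ref{A}.(1) is read
off the Schottky--Jung relations, which were already used to pull back $\tn$ in
\cite{GSM}. The link between $\cT^o_4$ and canonical pencils on quartics is known from
\cite{Va} and \cite{BS}; we recover it from one formula, in place of the analysis of two
involutions in \cite{LNR}. For genus $3$, for the Kummer fiber, for $g\ge8$ and for the
final use of adjunction, the arguments of \cite{LNR} are already short and we follow them.

\smallskip
\textbf{Structure of the paper.} Section~\ref{prel} collects the background, and
Section~\ref{even} proves Theorem~\ref{A}.(1). The remaining sections go through the
genera in increasing order. Theorem~\ref{C} and Corollary~\ref{D} are proved in
Section~\ref{lines}, which can be read on its own.

\section{Preliminaries}\label{prel}

\subsection{Theta-characteristics}
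The parity of a theta-characteristic is constant in families; this includes line bundles
on nodal curves \cite{Ha}. The loci $\cT^e_g$ and $\cT^o_g$ are closed of pure dimension
$3g-4$. In genus $6$, and only there, we use that they are irreducible \cite{MR} and that
a general curve of $\cT_6$ has just one semicanonical pencil, with $h^0=2$ \cite{Te}.

\subsection{Hyperelliptic and trigonal curves}\label{constr}
Let $C$ be hyperelliptic. Its points $\eta$ of order two correspond to the partitions of
the branch locus into two nonempty sets of even cardinality. Then
$\cP_g(C,\eta)=JC_1\times JC_2$, where $C_1,C_2$ are the double covers of $\bP^1$
branched at the two sets \cite[p.~346]{Mu}.

Call a $g^1_4$, complete or not, \emph{good} if it has no base point and no divisor
$2x+2y$ (possibly with $x=y$). Recillas' construction (\cite{Re},
\cite[Theorem~2.9]{Do}) is an isomorphism between the moduli of curves $X$ of genus $g-1$
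with a good $g^1_4$, and the moduli of $(C,\eta)\in\cR_g$ with a base-point-free $g^1_3$.
It satisfies $\cP_g(C,\eta)=JX$. The double cover $\widetilde C$ of $C$ parametrizes the
pairs $x_i+x_j$ contained in a divisor $x_1+\dots+x_4$ of the $g^1_4$, and its involution
takes a pair to the complementary one.

\subsection{Degenerate covers}\label{degen}
We refer to \cite{Be1}, \cite{DS} and \cite[Section~1]{FL}. Let smooth curves degenerate
to an irreducible curve $Y$ with one node and vanishing cycle $v$. Consider their double
covers given by a nonzero class $\nu$ in $H^1(\,\cdot\,,\bZ/2)$.
\begin{itemize}
\item If $\nu(v)=1$, the limit cover is branched at the node, and the Prym varieties
converge in $\cA_{g-1}$. Such covers are dense in an irreducible divisor
$\Delta^{ram}\subset\tcR_g$.
\item If $\nu(v)=0$, the limit cover is \'etale. The Prym varieties either leave every
compact subset of $\cA_{g-1}$, or converge to the Jacobian of the normalization of $Y$
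(Wirtinger covers).
\end{itemize}
If the base of a cover in $\tcR_g$ has a separating node, its Prym variety is a Jacobian
or a product. So the same is true on every boundary divisor of $\tcR_g$ except
$\Delta^{ram}$.

\section{The even divisor and theta constants}\label{even}

\begin{proof}[Proof of Theorem~\ref{A}.(1)]
Choose a symplectic basis in which $\eta$ has characteristic
$\genfrac[]{0pt}{1}{0\,0\cdots0}{1\,0\cdots0}$. Let $\tau$ and $\Pi$ be the corresponding
period matrices of $C$ and of the Prym variety. The classical Schottky--Jung relations
(\cite{FR}, \cite[Section~5]{Mu}) state that
\begin{equation}\label{SJ}
\tc{\alpha}{\beta}(\Pi)^2=\kappa\cdot\tc{0\,\alpha}{0\,\beta}(\tau)\cdot
\tc{0\,\alpha}{1\,\beta}(\tau),
\end{equation}
with $\kappa\ne0$ independent of $\alpha,\beta\in\{0,1\}^{g-1}$. Adding $\eta$ preserves
the parity of a characteristic exactly when its first upper entry is $0$. Hence, as
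$\genfrac[]{0pt}{1}{\alpha}{\beta}$ runs over the even characteristics, the right-hand
side runs over all pairs $\{L,L\otimes\eta\}$ with both members even. By Riemann's
theorem, it vanishes if and only if one member is effective.
\end{proof}

\section{Genus 3 and points on a line}

\begin{proof}[Proof of Theorem~\ref{B}.(1)]
Here $C$ is hyperelliptic and $L$ is its $g^1_2$. The bundle $L\otimes\eta$ is odd exactly
when it is the sum of two distinct Weierstrass points, that is, when the partition
defining $\eta$ has type $(6,2)$. So $\cT^o_3$ parametrizes sets of $6+2$ distinct points
of $\bP^1$ up to projectivities. It is thus unirational, hence rationally connected.

By Section~\ref{constr}, $\cP_3$ forgets the two points and returns the Jacobian of the
curve branched at the other six. This map is dominant. Six general points have no
projective symmetry, so the general fiber consists of the reduced divisors in
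$(\bP^1)^{(2)}=\bP^2$ avoiding them. Each of the six points excludes a line, and the
nonreduced divisors form a smooth conic.
\end{proof}

\section{Genus 4 and canonical pencils}

We need one property of the trigonal construction, which reflects its Galois theory
(compare \cite{Ca}).

\begin{lem}\label{push}
Let $N$ on $X$ and $M$ on $C$ be the line bundles of the two pencils in Recillas'
construction. Then $h^0(X,N)=2+h^0(C,M\otimes\eta)$.
\end{lem}
\begin{proof}
Let $p:X\to\bP^1$ and $p':C\to\bP^1$ be the two maps. Over an open subset of $\bP^1$
without branch points, the formulas
\[
\psi(x_i+x_j)=\phi(x_i)+\phi(x_j),\qquad
\phi(x_i)=\tfrac12\textstyle\sum_{j\ne i}\psi(x_i+x_j)
\]
are inverse bijections between functions $\phi$ of trace zero on $X$ and anti-invariant
functions $\psi$ on $\widetilde C$. They preserve boundedness, so they extend across the
branch points. Thus $p_*\cO_X\cong\cO_{\bP^1}\oplus p'_*\eta$. Twist by $\cO(1)$ and take
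sections.
\end{proof}

Recall that a semicanonical pencil on a non-hyperelliptic curve of genus $4$ is its only
$g^1_3$. The hyperelliptic covers form a locus of dimension $7$, so the others are dense
in $\cT^e_4$ and in $\cT^o_4$.

\begin{proof}[Proof of Theorem~\ref{B}.(2)]
We first list the good pencils inside $|\omega_X|$, for $X$ of genus $3$. If $X$ is
hyperelliptic there is none, since every pencil in $|\omega_X|$ contains the double of a
divisor of the $g^1_2$. If $X$ is a plane quartic, they are the projections from the
points outside $X$ and its bitangents. These pairs (quartic, point) have a unirational
moduli space $\cW$ of dimension $8$.

Let $(C,\eta)\in\cT^o_4$ be non-hyperelliptic. Lemma~\ref{push}, with $M=L$, gives
$h^0(N)\ge3$, so $N=\omega_X$. Hence the image of $\cW$ in $\cR_4$ contains a dense subset
of $\cT^o_4$. Since $\cW$ is irreducible and $\dim\cT^o_4=8$, the closure of this image
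is $\cT^o_4$. Therefore Recillas' construction identifies $\cW$ with the
non-hyperelliptic part of $\cT^o_4$, and $\cT^o_4$ is irreducible and unirational.

The description of the general fiber follows, because a general quartic has no
automorphisms and its Jacobian does not come from a hyperelliptic cover. Surjectivity
follows from the properness of $\tcP_4$.
\end{proof}

\begin{rem}\label{image}
Every hyperelliptic cover lies in $\cT^o_4$: one can choose a Weierstrass point $x$ so
that $g^1_2+x+\eta$ is a sum of three distinct Weierstrass points. By
Section~\ref{constr}, the smooth covers in $\cT^o_4$ therefore reach all of $\cA_3$ except
the products of three elliptic curves, and these are not in $\cP_4(\cR_4)$.
\end{rem}

\begin{proof}[Proof of Theorem~\ref{A}.(2)]
Let $X$ be hyperelliptic of genus $3$. Its good pencils are complete, and they form the
complement in $\Pic^4(X)$ of the surfaces $\{g^1_2+x+y\}$ and $\{2x+2y\}$. As $X$ varies
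we get an irreducible family. By Theorem~\ref{A}.(1) its image in $\cR_4$ is the
non-hyperelliptic part of $\cT^e_4$, so $\cT^e_4$ is irreducible.

For $X$ general, the only nontrivial automorphism acts on $\Pic^4(X)\cong JX$ as $-1$. By
the uniqueness of the $g^1_3$, the non-hyperelliptic part of $\cP_4^{-1}(JX)$ is then
birational to $JX/\pm1$. This part is dense: every component of the fiber has dimension
at least $9-6=3$, while the hyperelliptic covers in it depend on two branch points.
\end{proof}

\section{Genus 5 and lines on cubic threefolds}

\subsection{The curve of residual lines}\label{lines}
We use the following facts from \cite[Sections 7 and 10]{CG}. For every smooth cubic $V$,
the surface $F(V)$ is smooth and irreducible, its canonical class is the Pl\"ucker class
$K$, one has $K^2=45$, and $\Gamma'$ has dimension one.

Let $V=\{f=0\}$, and suppose that the plane $\pi=\{y=z=0\}$ is \emph{tangent along} a
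line $r$, meaning that $V\cdot\pi\ge2r$. Write $f=f|_\pi+yq_1+zq_2$. Along $r$ we have
$df=q_1dy+q_2dz$. Since $V$ is smooth,
\begin{equation}\label{bpf}
\Lambda_r=\langle q_1|_r,q_2|_r\rangle\subset H^0(\cO_r(2))
\quad\text{is a pencil without base points.}
\end{equation}
In particular $\pi$ is the intersection of the tangent hyperplanes to $V$ at the points of
$r$. So at most one plane is tangent along a given line, and $\Gamma\ne F(V)$.

Let $U$ be the space of smooth cubic forms, and $I_l$ the vector space of cubic forms
vanishing on a line $l$. The universal Fano surface $\cF=\{(f,l)\mid f\in U\cap I_l\}$ is
open in a vector bundle over the Grassmannian. Let $\rho:\cB\to\cF$ be the $\bP^2$-bundle
of triples $(f,l,\pi)$ with $\pi\supset l$ a plane. If $x$ is an equation of $l$ in $\pi$,
the residual conic is given by the surjective linear map
\[
c_\pi:I_l\longrightarrow H^0(\cO_\pi(2)),\qquad c_\pi(f)=f|_\pi/x .
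\]
It does not vanish for $f\in U$, as a smooth cubic contains no plane. Define
\[
\cZ=\{c_\pi(f)\text{ has rank one}\},\qquad \cZ'=\{c_\pi(f)\text{ vanishes on }l\}.
\]
Over a fixed $f$, these closed subschemes of $\cB$ have images $\Gamma$ and $\Gamma'$. At
a point of either one, $\pi$ is tangent along a line $r$, which is the support of the
conic for $\cZ$ and is $l$ for $\cZ'$. We attach to such a point the hyperplane
\[
H_\pi=\{f'\in I_l\mid c_\pi(f')|_r\in\Lambda_r\}\subset I_l .
\]

\begin{lem}\label{imm}
Both $\cZ$ and $\cZ'$ are smooth of codimension $3$ in $\cB$, and $\rho$ immerses them in
$\cF$. The image of the tangent space at $(f,l,\pi)$ meets $I_l\subset T_{(f,l)}\cF$ in
$H_\pi$.
\end{lem}
\begin{proof}
By homogeneity we may fix $l=\{x=y=z=0\}$. In both cases $c_\pi(f)$ is required to lie in
a smooth cone of codimension $3$, whose tangent space consists of the conics vanishing on
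$r$. Move $f$ to $f+\epsilon f'$, and $\pi$ to $\{y=\epsilon s_1x,\ z=\epsilon s_2x\}$. To
first order the conic changes by $\epsilon(c_\pi(f')+s_1q_1+s_2q_2)$. The tangent space
is therefore defined by
\[
\big(c_\pi(f')+s_1q_1+s_2q_2\big)\big|_r=0 .
\]
These three conditions are independent because $c_\pi$ is surjective. They can be solved
for $(s_1,s_2)$ exactly when $f'\in H_\pi$, and the solution is unique by \eqref{bpf}.
\end{proof}

\begin{lem}\label{indep}
Let $\pi_1,\dots,\pi_k$, with $k\le3$, be distinct planes through $l$, tangent to $V$
along lines $r_1,\dots,r_k$. Then the equations of the hyperplanes $H_{\pi_i}$ are
linearly independent.
\end{lem}
\begin{proof}
Suppose $r_i\ne l$. Choose linear forms $m,m'$ vanishing on $l$ but not on $\pi_i$, whose
product vanishes on the other planes. For every linear form $t$, the cubic $mm't$ lies in
$H_{\pi_j}$ for all $j\ne i$. As $t$ varies, $c_{\pi_i}(mm't)|_{r_i}$ describes the pencil
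with base point $l\cap r_i$. This is not $\Lambda_{r_i}$, by \eqref{bpf}, so some $mm't$
lies outside $H_{\pi_i}$. Hence a linear relation can only involve the indices with
$r_i=l$, and there is at most one such index.
\end{proof}

\begin{prop}\label{nodal}
For $V$ general, the fibers $Z$ and $Z'$ of $\cZ$ and $\cZ'$ over $V$ are smooth curves,
and $\Gamma\cup\Gamma'$ is a nodal curve with normalization $Z\sqcup Z'$. Moreover
$Z\cong Z'\cong\Gamma'$.
\end{prop}
\begin{proof}
On $\cZ\cap\cZ'$ the conic is a multiple of $x^2$. This has codimension $5$ in $\cB$,
whereas $\cB\to U$ has relative dimension $4$. After shrinking $U$, we may thus assume
that $\cZ$ and $\cZ'$ are disjoint.

For $k=1,2,3$, consider the scheme of $k$-tuples of distinct points of $\cZ\sqcup\cZ'$
with the same image in $\cF$. By the two lemmas it is smooth of pure dimension
$\dim U+2-k$. By generic smoothness, its general fiber over $U$ is a smooth curve for
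$k=1$, is finite and reduced for $k=2$, and is empty for $k=3$. So $Z\sqcup Z'\to F(V)$
is an immersion of a smooth curve whose only multiple points are transverse double
points.

Finally, the morphisms $Z\to Z'$, $(l,\pi)\mapsto(r,\pi)$, and $Z'\to\Gamma'$ are
bijective. The first is a map of smooth curves and the second is an immersion, so both
are isomorphisms.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{C} and Corollary~\ref{D}]
Consider a quadratic form on a bundle $E$ of rank $3$, with values in a line bundle of
class $\xi$. If the locus where it has rank $\le1$ has codimension $3$, then its class is
$4\prod_{i<j}(e_i+e_j+\xi)$, where the $e_i$ are the Chern roots of $E^\vee$ \cite{HT}.

On $\cB$, let $S\subset E$ be the tautological bundles of $l\subset\pi$. Let $a,b$ be the
Chern roots of $S^\vee$, so that $a+b=K$, and put $\xi=c_1((E/S)^\vee)$. The residual
conic is a quadratic form on $E$ with values in $(E/S)^\vee$, and $\cZ'$ is the zero locus
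of its restriction to $S$. Omitting terms of degree $\le1$ in $\xi$, we get
\begin{align*}
[\cZ]&=4(a+b+\xi)(a+2\xi)(b+2\xi)=16\xi^3+24K\xi^2+\cdots,\\
[\cZ']&=(2a+\xi)(a+b+\xi)(2b+\xi)=\xi^3+3K\xi^2+\cdots.
\end{align*}
As $\cB$ is the bundle of lines in $\cO^5/S$, we have $\rho_*\xi^2=1$ and
$\rho_*\xi^3=-K$. Hence
\[
\rho_*[\cZ]=8K,\qquad\rho_*[\cZ']=2K .
\]
By the two lemmas, $\cZ$ maps birationally onto its image. The universal divisor
$\rho(\cZ)\subset\cF$ thus has class $8K$, and so does its restriction $\Gamma$ to every
$F(V)$.

Now let $V$ be general. By Proposition~\ref{nodal} the divisors $\Gamma\equiv8K$ and
$\Gamma'\equiv2K$ are reduced. The curve $\Gamma'$ is smooth and ample, hence
irreducible. It is the normalization of the nodal curve $\Gamma$, which is therefore
irreducible too. By adjunction the number of nodes is
\[
p_a(\Gamma)-g(\Gamma')=\tfrac12(8\cdot9-2\cdot3)K^2=1485 .
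\]
The nodes are the lines with two preimages in $Z$. Lastly, $\Gamma$ and $\Gamma'$ meet
transversely, so they have exactly $16K^2=720$ common points.
\end{proof}

\begin{rem}\label{fermat}
Multiplicities do occur on special cubics. The Fermat cubic has $30$ hyperplane sections
which are cones over a plane cubic. Their rulings form curves in $\Gamma'$ of total
degree $90=2K^2$, so they exhaust $\Gamma'$. The line residual to a double ruling is a
ruling of the same cone. Thus the reduced curve underlying $\Gamma$ is $\Gamma'$, of
class $2K$.
\end{rem}

\subsection{The general fiber of $\cT^o_5$}
Two families of plane quintics are involved; see \cite[Chapters I and VI]{Be2}.
\begin{itemize}
\item For $l\in F(V)$, the planes $\pi\supset l$ with singular residual conic form a
quintic $Q_l$. Its only singularities are nodes, at the conics of rank one. The components
of the conics define a double cover $\sigma_l$ of $Q_l$, branched exactly at the nodes.
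\item For $C$ smooth of genus $5$, neither hyperelliptic nor trigonal, the singular
quadrics through the canonical curve form a quintic $Q_C$. Its only singularities are
nodes, at the quadrics of rank $3$. These correspond to the semicanonical pencils of $C$.
\end{itemize}
The statement of Theorem~\ref{B}.(3) refers to the following result of Donagi
\cite[Section~5]{Do}. For a general $A\in\cA_4$, with associated pair $(V,\delta)$, the
fiber $\widetilde F=\tcP_5^{-1}(A)$ is an \'etale double cover
$\varphi:\widetilde F\to F(V)$. The two points $(C_i,\eta_i)$ over a general line $l$
satisfy
\begin{equation}\label{don}
Q_{C_i}\cong Q_l,\qquad JC_i\cong\cP_6(Q_l,\nu_i),\qquad \nu_1+\nu_2=\sigma_l,
\end{equation}
for suitable nonzero classes $\nu_i\in H^1(Q_l,\bZ/2)$.

\begin{proof}[Proof of Theorem~\ref{B}.(3)]
We may assume that $A$ is not a Jacobian, is not a product, and is not in $\tn$. By
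Sections \ref{constr} and \ref{degen}, no curve $C$ occurring in $\widetilde F$ has a
separating node, and the smooth ones are neither hyperelliptic nor trigonal. By
Theorem~\ref{A}.(1), $\widetilde F$ does not meet $\cT^e_5$.

Let $\widetilde F^\circ\subset\widetilde F$ be the open set where $C$ is smooth. Nodal
quintics are stable curves, so the first isomorphism in \eqref{don} persists on all of
$\widetilde F^\circ$. Comparing singular points gives
\[
\cT^o_5\cap\widetilde F^\circ=\varphi^{-1}(\Gamma)\cap\widetilde F^\circ .
\]

We claim that a smooth point $l$ of $\Gamma$ has exactly one preimage in
$\widetilde F^\circ$. By Proposition~\ref{nodal}, $Q_l$ has a single node. Approach $l$ by
general lines, and let $v$ be the vanishing cycle. Since $\sigma_l$ is branched at the
node, \eqref{don} gives $\nu_1(v)+\nu_2(v)=1$; say $\nu_1(v)=1$ and $\nu_2(v)=0$. Now
apply Section~\ref{degen}. The Jacobians $JC_1$ converge in $\cA_5$, so the limit of $C_1$
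is of compact type, and hence smooth. The Jacobians $JC_2$ either diverge, or converge to
the Jacobian of the normalization of $Q_l$, which is trigonal. By Torelli's theorem the
limit of $(C_2,\eta_2)$ is not in $\widetilde F^\circ$. This proves the claim.

In particular $\cT^o_5$ dominates $\cA_4$. Its closure has pure dimension $11$ and a
boundary of dimension at most $10=\dim\cA_4$. The general fiber of the closure is
therefore a reduced curve with finitely many points outside $\widetilde F^\circ$. By the
claim and the irreducibility of $\Gamma$, the finite map $\varphi$ sends it birationally
onto $\Gamma$.
\end{proof}

\section{Genus 6 and higher}

The three propositions below prove Theorem~\ref{A}.(3) and Theorem~\ref{B}.(4). Recall
from \cite[Proposition~7.5]{Be2} that the codifferential of $\cP_g$ at $(C,\eta)$ is the
multiplication map
\[
\mu:\Sym^2H^0(\omega_C\otimes\eta)\longrightarrow H^0(\omega_C^2).
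\]
So $\cP_g$ is generically finite on any irreducible divisor containing a point where
$\mu$ is surjective.

\begin{prop}
For $g\ge7$, the map $\cP_g$ is generically finite on $\cT^e_g$ and on $\cT^o_g$.
\end{prop}
\begin{proof}
The map $\mu$ is surjective if $\Cliff(C)\ge3$ (\cite{GL}, see \cite{LS}). The remaining
curves have a $g^1_4$ or are smooth plane sextics \cite{Ma}, so they depend on at most
$2g+3$ moduli. This is less than $3g-4$ when $g\ge8$.

For $g=7$ the curves with a $g^1_4$ form an irreducible divisor \cite{EH}, and it
suffices to find one of them outside $\cT_7$. Let $C$ be a triple cover of $\bP^1$ simply
branched at $18$ general points. For every $\eta$ we have $\cP_7(C,\eta)=JX$, where $X$
is a quadruple cover simply branched at the same points. The Hurwitz space of such
quadruple covers is irreducible, is finite over the space of branch loci, and dominates
$\cM_6$. Hence $X\notin\cT_6$, that is, $JX\notin\tn$. By Theorem~\ref{A}.(1) no pair
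$(C,\eta)$ lies in $\cT^e_7$. Since $\cT^e_7\to\cT_7$ is onto, $C\notin\cT_7$.
\end{proof}

For the odd divisor in genus $6$ we use an observation of Harris \cite{Ha}. Let $Y$ be
obtained from a smooth connected curve $Y'$ by gluing two points $p,q$. Let $w$ be the
line bundle of order two on $Y$ which is trivial on $Y'$. A square root $N$ of
$\omega_{Y'}(p+q)$ descends to two theta-characteristics $\theta$ and $\theta\otimes w$ on
$Y$, and
\begin{equation}\label{harris}
\{h^0(\theta),h^0(\theta\otimes w)\}=\{k,k+1\},\qquad k=h^0(N(-p-q)).
\end{equation}
Indeed, $h^0(N)=k+1$ by Riemann--Roch. The sections vanishing at $p$ and $q$ descend to
both bundles. The square of any other section has opposite nonzero residues at $p$ and
$q$, so this section descends to exactly one of them.

\begin{prop}
The map $\mu$ is surjective at some point of the irreducible divisor $\cT^o_6$.
\end{prop}
\begin{proof}
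Let $Y$ be a plane quintic with one node, so that $\omega_Y=\cO_Y(2)$. For $\cO_Y(1)$ we
have $k=2$ in \eqref{harris}, so $L=\cO_Y(1)\otimes w$ has $h^0(L)=2$.

As $N$ varies, $N(-p-q)$ runs through a coset of the $2$-torsion of $JY'$. No theta
divisor $\Theta$ contains such a coset, because the $2$-torsion translates of $2\Theta$
span the base-point-free system $|2\Theta|$. So some $N$ has $k=0$, and we obtain
$\theta$ with $h^0(\theta)=0$ and $h^0(\theta\otimes w)=1$. Put $\eta=\theta(-1)$. Then
$\eta$ has order two, $h^0(L\otimes\eta)=1$ and $\omega_Y\otimes\eta=\theta(1)$.

Since $\theta$ has no cohomology, there is a presentation
$\cO_{\bP^2}(-1)^5\to\cO_{\bP^2}^5\to\theta(1)\to0$ \cite[Section~3]{Be3}. Tensoring with
$\theta(1)$ gives an exact sequence
\[
\theta^{\oplus5}\longrightarrow H^0(\theta(1))\otimes\theta(1)\longrightarrow
\omega_Y^2\longrightarrow0 .
\]
The kernel of the second map is a quotient of $\theta^{\oplus5}$, so its $H^1$ vanishes.
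Thus $\mu$ is surjective for $(Y,\eta)$.

The square roots $L$ and $\eta$ extend over a small versal deformation of $Y$. There $\mu$
stays surjective, $L$ stays even and $L\otimes\eta$ stays odd. It remains to find a smooth
fiber on which $L$ is effective. As $\chi(L)=0$, the locus $h^0(L)>0$ is defined by one
equation, and it contains $Y$. If it contained no smooth fiber, it would be the whole
hypersurface of nodal curves. Then \eqref{harris} would give $k\ge1$ on that hypersurface.
So, on a general curve $Y'$ of genus $5$, we would have $K_{Y'}-p-q\sim2D$ with $D$
effective for general $p,q$, and hence for all $p,q$. Taking $q=p$, every point $p$ would
lie in an effective half-canonical divisor $D+p$. This is absurd, since a general curve
has only finitely many such divisors.
\end{proof}

\begin{prop}
The map $\cP_6:\cT^e_6\to\tn$ is dominant of degree $27$.
\end{prop}
\begin{proof}
The map $\tcP_6$ is proper of degree $27$ \cite{DS}, and $\tn$ is a prime divisor in the
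normal variety $\cA_5$. Therefore
\[
27=\sum_De_D\deg(D\to\tn),
\]
where $D$ runs over the prime divisors of $\tcR_6$ dominating $\tn$, and $e_D$ is the
ramification index.

No boundary divisor occurs in this sum. Indeed, Jacobians and products have codimension
at least $3$ in $\cA_5$, which leaves only $\Delta^{ram}$. Attach a rational nodal tail
to a general curve $X$ of genus $5$, and take the cover which is trivial over $X$ and
branched at the node of the tail. It lies in $\Delta^{ram}$, and its Prym variety is
$JX\notin\tn$. By Theorem~\ref{A}.(1), the sum thus has the single term $D=\cT^e_6$.

It remains to see that $e_D=1$. The general points of $\cT^e_6$ and $\tn$ have no extra
automorphisms, so we may work on the deformation space of a general
$(C,\eta)\in\cT^e_6$. Let $L$ be the unique semicanonical pencil of $C$, and let $s,t$ be
a basis of $H^0(L)$. Up to a unit, the theta constant of $L$ is the determinant of a
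$2\times2$ matrix which computes the cohomology of $L$ and vanishes at the origin. By
\cite{Na}, the linear part of this matrix is skew-symmetric, and its off-diagonal entry is
a nonzero multiple of the cotangent vector $s\,dt-t\,ds\in H^0(\omega_C^2)$. This vector
is nonzero, so the theta constant of $L$ vanishes to order exactly two. That of
$L\otimes\eta$ does not vanish. By \eqref{SJ}, the corresponding theta constant of the
Prym variety vanishes to order one, and $e_D=1$.
\end{proof}

\end{document}
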